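\documentclass[10pt,reqno]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\moral}{Moral}
\DeclareMathOperator{\wt}{wt}
\newcommand{\eps}{\varepsilon}

\title{Causal Structure Learning with Cycles\\ Is Essentially as Hard as Exhaustive Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of constructing a directed graph that is Markov equivalent to an unknown directed graph $G^\star$ on $n$ vertices, when cycles are allowed and all variables are observed. Trying every graph takes time $2^{O(n^2)}$. We prove that the exponent $2$ is optimal if and only if the Satisfiability Hypothesis holds, that is, if and only if 3-SAT with $m$ clauses cannot be solved in time $2^{m^{1-\eps}}$ for any $\eps>0$. The lower bound applies even to algorithms that receive all conditional independence statements, the strongly connected components, and the exact distribution of a stable linear Gaussian model on $G^\star$ that is faithful to it. Under the randomized form of the hypothesis, the same bound holds for finding the sparsest linear Gaussian model with a given covariance matrix, a task that takes time $2^n\mathrm{poly}(n)$ for acyclic graphs. We also show that constructing an equivalent graph is NP-hard when degrees are bounded and every vertex has at most two parents, and that no set of local moves connects every Markov equivalence class. In all of our hard instances, the class itself is determined by $\binom n2$ conditional independence tests.

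\vspace{4mm}
\noindent{\em Keywords:} causal discovery, directed cyclic graphs, Markov equivalence, $d$-separation, linear Gaussian models, computational complexity

\vspace{4mm}
\noindent{\em 2020 Mathematics Subject Classification:} 62D20 (Primary), 62H22, 68Q17, 05C20 (Secondary)
\end{abstract}

\section{Introduction}\label{sec:intro}

Many systems studied in biology, economics and engineering contain feedback, and their causal graphs therefore contain directed cycles. Conditional independence reveals such a graph only up to Markov equivalence, so causal discovery has two tasks: to identify the equivalence class, and to produce a graph in it. For directed acyclic graphs (DAGs), the second task adds no difficulty. A DAG can be built in time polynomial in the length of the list of independence statements~\cite{VP92}, and in time polynomial in the number $n$ of variables when degrees are bounded~\cite{SGS}. An optimal DAG for a decomposable score can be found in time $2^n\mathrm{poly}(n)$ by dynamic programming~\cite{KS,SM}. Sparse acyclic models remain tractable even when there are latent variables~\cite{CMH}.

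With cycles, the first task is well understood. Richardson characterized Markov equivalence~\cite{Ric97} and gave a discovery algorithm that runs in polynomial time on sparse graphs~\cite{Ric96}, and Claassen and Mooij simplified his characterization~\cite{CM}. These methods return features shared by the class and do not return a member of it. Semnani and Robeva~\cite{SR} took up the second task. They first search for a partially ordered partition of the vertices, and then fill in each part with a \emph{strongly connected component recovery} (SCCR) algorithm. They give two such algorithms. One takes exponential time, and the other is a fast randomized procedure whose success they conjecture. Score-based methods for cyclic linear Gaussian models rely on local search or continuous optimization~\cite{Gha,Ame,Kho}. To the best of our knowledge, it has remained open whether any algorithm for the second task can substantially improve on trying all $2^{n(n-1)}$ graphs.

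We answer this question. The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH} says that 3-SAT with $m$ clauses has no algorithm with running time $O(2^{m^{1-\eps}})$ for any $\eps>0$. We prove that a Markov equivalent graph can be constructed in time $O(2^{n^{2-\eps}})$ for some $\eps>0$ if and only if SH is false (Theorem~\ref{thm:main}). Under SH, the problem is thus not even polynomial in the length of the complete list of independence statements. We do not use the stronger Exponential Time Hypothesis, whose refutation was announced in October 2026. That refutation leaves SH open; see~\cite{MIT}.

The lower bound is not caused by a lack of information. The hard distributions come from stable linear Gaussian structural equation models that are faithful to their graphs. Their precision matrices fill an open subset of an undirected graphical model, and the algorithm may read the precision matrix exactly. As a consequence, under the randomized form of SH the bound extends to the search for a sparsest linear Gaussian model (Theorem~\ref{thm:sparsest}), so the dynamic programs for DAGs have no cyclic counterpart. Sparsity does not restore polynomial time: the problem is NP-hard for graphs of bounded degree with at most two parents per vertex (Theorem~\ref{thm:sparse}). Finally, there are equivalence classes that cannot be traversed without changing the family of every vertex in a single step (Proposition~\ref{prop:torus}).

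The closest earlier hardness result is that of Verma and Pearl~\cite{VP93}, who showed that recognizing the moral graphs of DAGs is NP-complete. Their difficulty disappears once all independence statements are available~\cite{VP92}, whereas ours does not. Our starting point is that a moral graph comes with a cover of its edges by $n$ cliques. The same observation was made for competition graphs by Dutton and Brigham~\cite{DB}, and covering edges by cliques is NP-hard~\cite{Orlin}. From Cygan, Pilipczuk and Pilipczuk~\cite{CPP} we borrow the ideas of letting a clique encode an assignment and of separating important edges from edges that are covered for free. Their graphs have $\Theta(m)$ vertices, and we need $m^{1/2+o(1)}$. We achieve this by routing the formula through a Bene\v{s} network~\cite{Benes}, a device familiar from probabilistically checkable proofs~\cite{PS}. For a lower bound with a quadratic exponent for a different graph problem, see~\cite{KSo}. The main new steps are the encoding of $n^{2-o(1)}$ clauses by $n$ cliques, and the construction of one Gaussian distribution that is generated by a different causal graph for each satisfying assignment.

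\textbf{Organization.} Section~\ref{sec:prelim} relates Markov equivalence to clique covers and states the hypothesis. Section~\ref{sec:main} determines the complexity of constructing an equivalent graph. Section~\ref{sec:sparse} treats sparse graphs and local moves. Section~\ref{sec:discussion} discusses limitations and open questions. The longer proofs are in the appendices.

\section{Markov equivalence and clique covers}\label{sec:prelim}

Directed graphs have no loops but may have cycles of length two. We call their edges \emph{arrows} and reserve the word \emph{edge} for undirected graphs. Two directed graphs are \emph{Markov equivalent} if they have the same $d$-separation statements. A distribution is \emph{Markov and faithful} to a graph if its conditional independence statements are exactly those statements.

\begin{definition}
The \emph{family} $\fa_G(v)$ of a vertex $v$ of a directed graph $G$ consists of $v$ and its parents. The \emph{moral graph} $\moral(G)$ joins two distinct vertices if some family contains both. A set of vertices is \emph{ancestral} if it contains the parents of all its members, and $\an_G(S)$ is the smallest ancestral set containing $S$.
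\end{definition}

We use the moralization criterion, which holds with or without cycles~\cite{Spi95}: disjoint sets $S_1$ and $S_2$ are $d$-separated by $S_3$ in $G$ if and only if $S_3$ separates them in $\moral(G[\an_G(S_1\cup S_2\cup S_3)])$. Recall from~\cite{Ric97} that two vertices are \emph{$p$-adjacent} if no set $d$-separates them. The next lemma follows directly from the criterion.

\begin{lemma}\label{lem:moral}
Let $G$ be a directed graph.
\begin{enumerate}
\item If $D$ is ancestral, then $u,v\in D$ are adjacent in $\moral(G[D])$ if and only if $D\setminus\{u,v\}$ does not $d$-separate them. In particular, Markov equivalent graphs have the same moral graph.
\item If $G$ is strongly connected, then its $d$-separations are the separations of $\moral(G)$, and its $p$-adjacent pairs are the edges of $\moral(G)$.
\end{enumerate}
\end{lemma}

Thus $\binom n2$ tests determine the class of a graph known to be strongly connected. Any member of that class supplies $n$ cliques, its families, which cover the edges of the moral graph.

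\begin{example}
Let $H$ be the complete $q$-partite graph with parts of size $q\ge3$, so that $n=q^2$. There are $q^2$ edges between any two parts, and a clique covers at most one of them. A cover by $q^2$ cliques is therefore a transversal design with $q$ groups of size $q$. Such a design exists if and only if there is a projective plane of order $q$ (compare~\cite{Orlin}). Given the design, Hall's theorem assigns to each clique a different one of its own vertices. With these families we get a connected directed graph in which all in-degrees and out-degrees equal $q-1$, and such a graph is strongly connected. So the separations of $H$ are the $d$-separations of a directed graph exactly when a projective plane of order $q$ exists. For $n=100$, this is the question settled by the computer search in~\cite{Lam}.
\end{example}

\begin{definition}
An \emph{anchor system} of an undirected graph on $n$ vertices is a set of $n$ edges, called \emph{anchors}, no two of which lie in a common clique.
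\end{definition}

If a graph has an anchor system and $n$ cliques cover its edges, then each of these cliques contains exactly one anchor, and each anchor lies in exactly one of them. This is how we will control the families of an arbitrary equivalent graph.

\begin{definition}
A \emph{linear Gaussian model on $G$} is a system $X=\Lambda X+\xi$ in which $\Lambda_{hv}\ne0$ exactly when $v\to h$ is an arrow, $I-\Lambda$ is invertible, and $\xi\sim\mathcal N(0,\Omega)$ with $\Omega$ diagonal and positive definite. It is \emph{stable} if the spectral radius of $\Lambda$ is less than $1$. We say that $G$ \emph{fits} $K$ if $K$ is the precision matrix of a linear Gaussian model on $G$.
\end{definition}

Putting $A=\Omega^{-1/2}(I-\Lambda)$, we see that $G$ fits $K$ if and only if $K=A^TA$ for an invertible matrix $A$ with positive diagonal whose $h$th row has support $\fa_G(h)$ for every $h$. The following fact is well known.

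\begin{lemma}\label{lem:faithful}
Let $K$ be symmetric and strictly diagonally dominant with positive diagonal. Suppose that its off-diagonal entries are negative on the edges of $H$ and zero elsewhere. Then the conditional independence statements of $\mathcal N(0,K^{-1})$ are the separations of $H$.
\end{lemma}
\begin{proof}
The conditional covariance matrix given $X_S$ is the inverse of the principal submatrix of $K$ outside $S$. Write this submatrix as $\Delta-N$, where $\Delta$ is its diagonal and $N\ge0$. The inverse is $\sum_{k\ge0}(\Delta^{-1}N)^k\Delta^{-1}$. Its $(u,v)$ entry is positive if $H-S$ has a path from $u$ to $v$, and zero otherwise.
\end{proof}

\begin{definition}
SH states that for no $\eps>0$ does a deterministic algorithm decide 3-SAT with $m$ clauses in time $O(2^{m^{1-\eps}})$. \emph{Randomized SH} is the same statement for algorithms with bounded error.
\end{definition}

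SH is equivalent to the statement obtained by letting $m$ count variables instead of clauses~\cite{MIT}. We use this equivalence only for part~2 of Theorem~\ref{thm:main}.

Call a formula \emph{normal} if each clause has one to three literals on distinct variables, and each variable occurs twice positively and once negatively. Every 3-CNF formula with $m$ clauses can be turned into an equisatisfiable normal formula with $O(m)$ clauses, as in~\cite{Tovey}. Write each clause twice, give each occurrence of a variable its own copy, and link the copies of a variable by a cycle of implications. Then negate those copies that occur twice negatively.

\section{The complexity of discovering a Markov equivalent graph}\label{sec:main}

Our main result is the following. The list of $d$-separation statements of a graph on $n$ vertices has length $2^{O(n)}$, so reading it is not the obstacle.

\begin{theorem}\label{thm:main}
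Consider the problem of constructing a graph Markov equivalent to a directed graph $G^\star$ on $n$ vertices from the list of all $d$-separation statements of $G^\star$.
\begin{enumerate}
\item If SH holds, then for every $\eps>0$ no algorithm solves the problem in time $O(2^{n^{2-\eps}})$. This remains true if $G^\star$ is promised to be strongly connected and the algorithm also receives the precision matrix of a stable linear Gaussian model on $G^\star$ that is Markov and faithful to $G^\star$. The entries of this matrix are rationals with $O(\log n)$ bits.
\item If SH fails, then for some $\eps>0$ the problem can be solved for all directed graphs in time $O(2^{n^{2-\eps}})$.
\item Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm constructs an equivalent graph from the precision matrix under the promises of part~1.
\end{enumerate}
Likewise, SH fails if and only if, for some $\eps>0$, one can decide in time $O(2^{n^{2-\eps}})$ whether a given list is the list of $d$-separations of some directed graph.
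\end{theorem}

A precision matrix answers every conditional independence query in polynomial time, so part~3 covers all algorithms that use an independence oracle. The second result concerns score-based learning.

\begin{theorem}\label{thm:sparsest}
Assume randomized SH and let $\eps>0$. No algorithm, deterministic or randomized, takes a rational $n\times n$ precision matrix $K$ and finds a directed graph with the fewest arrows that fits $K$, in time $2^{n^{2-\eps}}$ times a polynomial in the input length. This remains true if $K$ is promised to come from a stable linear Gaussian model that is faithful to its graph.
\end{theorem}

Both theorems are proved at the end of this section. The lower bounds rest on the following unconditional reduction, which we build in Subsections~\ref{sub:layout} to~\ref{sub:gauss}.

\begin{theorem}\label{thm:reduction}
From a normal formula $\varphi$ with $m$ clauses one can compute in polynomial time an undirected graph $H$ on $n=O(\sqrt m\log m)$ vertices and a box $\mathcal K$ of positive definite matrices, of full dimension among the symmetric matrices supported on the diagonal and the edges of $H$, with the following properties.
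\begin{enumerate}
\item Every cover of the edges of $H$ by $n$ cliques yields a satisfying assignment of $\varphi$ in polynomial time.
\item If $\varphi$ is satisfiable, then there is a strongly connected graph $G^\star$ with $\moral(G^\star)=H$ and exactly $|E(H)|$ arrows. Every $K\in\mathcal K$ is the precision matrix of a stable linear Gaussian model on $G^\star$ that is Markov and faithful to $G^\star$.
\end{enumerate}
\end{theorem}

\subsection{Giving each variable two short coordinates}\label{sub:layout}

The graph $H$ has far fewer vertices than $\varphi$ has variables. We therefore name each variable by a pair.

\begin{definition}
Let $\psi$ be a set of clauses, each with at most three literals on distinct variables, and let $P$ be an undirected graph. We say that $\psi$ is \emph{laid out on $P$} if its variables are distinct pairs $v=(p(v),q(v))$ of vertices of $P$ and the following holds: whenever $u$ and $v$ occur in the same clause, $p(u)$ and $p(v)$ are equal or adjacent, and so are $q(u)$ and $q(v)$. We call $\psi$ \emph{linear} if any two clauses share at most one variable.
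\end{definition}

\begin{proposition}\label{prop:layout}
From $\varphi$ one can compute in polynomial time a graph $P$ with $O(\sqrt m\log m)$ vertices and maximum degree at most $12$, and a linear formula $\psi$ laid out on $P$. The variables of $\psi$ include those of $\varphi$, and the satisfying assignments of $\varphi$ are exactly the restrictions of those of $\psi$.
\end{proposition}
See Appendix~\ref{app:main} for the proof.

\subsection{Encoding clauses by edges}\label{sub:core}

Color $P$ greedily with at most $145$ colors, so that distinct vertices at distance at most two have different colors $\chi$. For a variable $v=(p,q)$, define its \emph{color} $(\chi(p),\chi(q))$ and set
\[
\rho(v)\coloneqq(p,\chi(q)),\qquad \tau(v)\coloneqq(\chi(p),q).
\]
Each of $\rho(v)$ and $\tau(v)$ determines the color of $v$, and together they determine $v$. We call $\tau(v)$ the \emph{slot} of $v$. Let $T$ be the set of slots of the variables that occur in $\psi$.

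\begin{definition}
Regard a clause $a$ as a set of pairs $(v,\sigma)$ of a variable and a sign. Its \emph{key} and its \emph{selector} are
\[
x_a\coloneqq\{(\rho(v),\sigma):(v,\sigma)\in a\},\qquad j_a\coloneqq\{(\tau(v),\sigma):(v,\sigma)\in a\}.
\]
The \emph{type} of $a$, of $x_a$ and of $j_a$ is the set of signed colors of $a$. The selector $j_a$ \emph{uses} the slots of the variables of $a$. Two keys \emph{clash} if, for some $\rho$, one contains $(\rho,+)$ and the other contains $(\rho,-)$.
\end{definition}

Many clauses have the same key or the same selector. This is the source of the compression.

\begin{lemma}\label{lem:keys}
\begin{enumerate}
\item Two selectors of the same type that use a common slot are equal. There are $O(1)$ types and $O(|P|)$ slots, keys and selectors. A clause is determined by its key and its selector.
\item Keys of the same type do not clash.
\item Suppose that $x_a$ and $x_b$ clash, that $v$ occurs in $a$ and $v'$ in $b$, and that $\tau(v)=\tau(v')$. Then $v=v'$, and this variable has opposite signs in $a$ and $b$.
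\end{enumerate}
\end{lemma}
See Appendix~\ref{app:main} for the proof.

We now define the \emph{core graph} $H_0$. Its vertices are the keys, the selectors, and two vertices $\alpha_t,\beta_t$ for each $t\in T$. They are divided into $O(1)$ nonempty \emph{cells}: the set $X_c$ of keys and the set $J_c$ of selectors of each type $c$ that occurs, and the sets $U_\alpha=\{\alpha_t:t\in T\}$ and $U_\beta=\{\beta_t:t\in T\}$. The pairs of cells $\{X_c,J_c\}$ and $\{U_\alpha,U_\beta\}$ are \emph{hard}, and all other pairs of distinct cells are \emph{soft}. The edges are as follows.
\begin{itemize}
\item Each cell is a clique.
\item The only edges across hard pairs are the \emph{hard edges}: $\{x_a,j_a\}$ for each clause $a$, and $\{\alpha_t,\beta_t\}$ for each $t\in T$.
\item All edges across soft pairs are present, with two exceptions. Keys that clash are not adjacent, and $\alpha_t$ is not adjacent to the selectors that do not use $t$.
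\end{itemize}

\begin{proposition}\label{prop:core}
\begin{enumerate}
\item Suppose that cliques $(C_t)_{t\in T}$ of $H_0$ cover the hard edges, and that $\alpha_t,\beta_t\in C_t$ for each $t$. Then a satisfying assignment of $\psi$ can be read from them.
\item Given a satisfying assignment, choose in each clause $a$ a variable $v_a$ whose literal is true, and set
\begin{equation}\label{eq:Qt}
Q_t\coloneqq\{\alpha_t,\beta_t\}\cup\{j: j\text{ uses }t\}\cup\{x_a:\tau(v_a)=t\}.
\end{equation}
Then each $Q_t$ is a clique, and each hard edge lies in exactly one $Q_t$. The map $a\mapsto(x_a,\tau(v_a))$ is injective.
\end{enumerate}
\end{proposition}
See Appendix~\ref{app:main} for the proof.

\subsection{Completing the graph}\label{sub:complete}

Next we extend $H_0$ so that any $n$ covering cliques leave exactly one clique for each slot. Fix an order on the cells, and perform three steps.

\emph{Stars.} A \emph{star} is a pair $s=(u,U')$, where $u$ lies in a cell $U$ that precedes the cell $U'$, and $\{U,U'\}$ is soft. For each star add a new vertex $\pi_s$ adjacent to $u$, and put
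\[
Q_s\coloneqq\{u,\pi_s\}\cup\{u'\in U':u'\text{ is adjacent to }u\text{ in }H_0\}.
\]
For each cell $U$, let $U^+$ consist of $U$ and the vertices $\pi_s$ of the stars whose second entry is $U$.

\emph{Rings.} For each cell $U$, let $k=|U^+|$. Add $3k$ new vertices, and identify them together with $U^+$ with $\mathbb Z/4k\mathbb Z$, so that $U^+$ is an interval. Join all pairs at cyclic distance at most $k$. We call this set the \emph{ring} of $U$. An edge between different rings is a \emph{cross edge}.

\emph{Hubs.} For each star $s$ add a \emph{hub} $w_s$, and for each slot $t$ add a hub $w_t$. Join every hub to all other vertices, including the other hubs. The \emph{leader} of $w_s$, for $s=(u,U')$, is $u$. The \emph{leaders} of $w_t$ are $\alpha_t$ and the selectors that use $t$.

The result is the graph $H$. It has $n=O(|P|)$ vertices, because there are $O(1)$ cells, and it contains $H_0$ as an induced subgraph. Each $Q_s$ is a clique and contains no hard edge. Each cross edge that is not hard lies in exactly one $Q_s$, and the leader of $w_s$ is one of its ends.

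\begin{proposition}\label{prop:sound}
Every cover of the edges of $H$ by $n$ cliques yields a satisfying assignment of $\psi$ in polynomial time.
\end{proposition}
See Appendix~\ref{app:main} for the proof.

Conversely, suppose that $\psi$ is satisfiable, and take the cliques~\eqref{eq:Qt}. Order the hubs, and define $G^\star$ as follows.
\begin{itemize}
\item The parents of a vertex $i$ in a ring of length $4k$ are $i-1,\dots,i-k$ and all hubs of which $i$ is not a leader.
\item The parents of the hub $w_s$ are the earlier hubs and the vertices of $Q_s$. The parents of the hub $w_t$ are the earlier hubs and the vertices of $Q_t$.
\end{itemize}

\begin{proposition}\label{prop:complete}
The graph $G^\star$ is strongly connected, has moral graph $H$, and has exactly $|E(H)|$ arrows.
\end{proposition}
See Appendix~\ref{app:main} for the proof.

\subsection{One distribution for all satisfying assignments}\label{sub:gauss}

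The graph $G^\star$ depends on an assignment that the reduction does not know. We need precision matrices that do not depend on it. Give each edge $e$ of $H$ the weight
\[
\omega(e)\coloneqq
\begin{cases}
6&\text{if $e$ is hard,}\\
5&\text{if $e$ is any other cross edge,}\\
3&\text{if $e$ joins a hub $w_t$, $t\in T$, to one of its leaders,}\\
2&\text{otherwise.}
\end{cases}
\]
Let $\delta\coloneqq1/(300n)$. Let $\mathcal K$ be the set of symmetric matrices $K$ such that
\begin{equation}\label{eq:box}
K_{vv}\in[1,2]\ \text{ for all }v,\qquad -K_{uv}\in[\delta^{\omega(e)},2\delta^{\omega(e)}]\ \text{ for all }e=\{u,v\}\in E(H),
\end{equation}
and all other entries are zero. These matrices are strictly diagonally dominant, so they are positive definite.

\begin{proposition}\label{prop:gauss}
Every graph $G^\star$ constructed as above fits every $K\in\mathcal K$, by a stable model.
\end{proposition}
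The proof, in Appendix~\ref{app:main}, assigns to each edge of $H$ its own arrow of $G^\star$. The weights make that arrow the dominant contribution to the corresponding entry of $K$, and a fixed point argument then solves all the equations at once.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Part~1 follows from Propositions~\ref{prop:layout} and~\ref{prop:sound}. For part~2, apply Propositions~\ref{prop:complete} and~\ref{prop:gauss}. By Lemma~\ref{lem:faithful}, the independence statements of $\mathcal N(0,K^{-1})$ are the separations of $H$. By Lemma~\ref{lem:moral}, these are the $d$-separations of $G^\star$.
\end{proof}

\subsection{The converse and the proofs of the main results}

For the converse we treat one strongly connected component at a time, as in~\cite[Theorem~4.1]{SR}. The point is to keep the number of Boolean variables close to $n^2$.

\begin{proposition}\label{prop:upper}
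There is an algorithm that takes a list of independence statements on $n$ variables and returns a directed graph with exactly these $d$-separations, whenever one exists. It runs in time $2^{O(n\log n)}$, apart from its calls to 3-SAT, each of which has $O(n^2\log^3n)$ variables.
\end{proposition}
See Appendix~\ref{app:main} for the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a normal formula $\varphi$ with $m$ clauses, construct $H$. Let $K\in\mathcal K$ have entries $K_{vv}=1$ and $K_{uv}=-\delta^{\omega(\{u,v\})}$ on the edges. Write down the separations of $H$ in time $2^{O(n)}$.

Suppose that an algorithm as in part~1 exists, where we may assume $\eps\le1$. Run it on this input and stop it at its time bound. If $\varphi$ is satisfiable, the input meets the promises by Theorem~\ref{thm:reduction}. The output then has moral graph $H$ by Lemma~\ref{lem:moral}, so its families yield a satisfying assignment. We accept exactly when we obtain one. Since $n=O(\sqrt m\log m)$, the total time is $O(2^{m^{1-\eps/4}})$, which contradicts SH. Omitting the list gives part~3.

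The same two results show that the separations of $H$ are the $d$-separations of some directed graph if and only if $\varphi$ is satisfiable. This gives the lower bound for the decision problem.

If SH fails, then for some $\eps\in(0,1/2)$, 3-SAT with $N$ variables is solvable in time $O(2^{N^{1-\eps}})$. Proposition~\ref{prop:upper} then solves both problems in time $2^{O(n\log n)+O(n^{2-2\eps}\log^3n)}=O(2^{n^{2-\eps}})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparsest}]
Let $D=n+|E(H)|\le n(n+1)/2$. Choose each of the $D$ free entries in~\eqref{eq:box} independently and uniformly from $M=2^{2n^2+2}$ equally spaced points of its interval. We claim that with probability at least $3/4$, every graph $G$ that has at most $|E(H)|$ arrows and fits $K$ satisfies $\moral(G)=H$.

If $\moral(G)$ misses an edge of $H$, then $G$ fits no matrix in $\mathcal K$. Suppose that $\moral(G)$ has an edge $\{u,v\}\notin E(H)$. Let $A$ be a matrix of indeterminates whose rows are supported on the families of $G$. It has at most $D$ indeterminates. Let $f_1,\dots,f_D$ be the entries of $A^TA$ on the diagonal and on the edges of $H$, and let $g=(A^TA)_{uv}$. These are quadratic polynomials, and $g\ne0$. For $d=(D+1)2^D$,
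\[
\binom{d+D+1}{D+1}>2^D\binom{d+D}{D}\ge\binom{2d+D}{D}.
\]
So the monomials of degree at most $d$ in $f_1,\dots,f_D,g$ are linearly dependent. That is, $R(f_1,\dots,f_D,g)=0$ for a nonzero polynomial $R$ of degree at most $d$. Since $g\neq0$, we may divide $R$ by a power of its last variable and assume that $R(\,\cdot\,,0)\ne0$. If $G$ fits $K$, then $K_{uv}=0$ makes $R(\,\cdot\,,0)$ vanish at the free entries of $K$. By the Schwartz--Zippel lemma, this has probability at most $d/M$. There are $2^{n^2-n}$ graphs and $d\le2^{n^2+n}$, so a union bound proves the claim.

If $\varphi$ is satisfiable, then $G^\star$ fits $K$ with $|E(H)|$ arrows. With probability at least $3/4$, every sparsest graph that fits $K$ therefore has moral graph $H$ and yields a satisfying assignment. We finish as in the previous proof, repeating a constant number of times.
\end{proof}

\begin{remark}[SCCR algorithms]\label{rem:sccr}
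In the notation of~\cite[Definition~4.3]{SR}, take $C=V(H)$, let $A_C$ be the edges of $H$, and let the other three input sets be empty. A valid output is a strongly connected graph with moral graph $H$. Under SH, no SCCR algorithm therefore runs in time $O(2^{n^{2-\eps}})$, even when it is given the true partition. The construct-and-correct algorithm of~\cite{SR} takes time $N\cdot\mathrm{poly}(n)$ with $N$ restarts, and~\cite[Conjecture~4.9]{SR} asserts that some $N=N(n)$ suffices with high probability. If so, $N$ is not polynomial unless $\mathrm{NP}=\mathrm{RP}$, and it is not $O(2^{n^{2-\eps}})$ under randomized SH.
\end{remark}

\begin{remark}[Samples]
The matrices in $\mathcal K$ have eigenvalues in $[1/2,3]$, and their nonzero entries have absolute value at least $(300n)^{-6}$. Thresholding the inverse of the sample covariance matrix recovers $H$, and hence the equivalence class, from polynomially many samples. The difficulty in Theorem~\ref{thm:main} is purely computational.
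\end{remark}

\section{Sparse graphs and local moves}\label{sec:sparse}

The graphs of Section~\ref{sec:main} are dense. For graphs in which each vertex is $p$-adjacent to boundedly many others, the equivalence class can be learned in polynomial time~\cite{Ric96}. Producing a member is nevertheless hard.

\begin{theorem}\label{thm:sparse}
Suppose that $G^\star$ is promised to be strongly connected, with at most two parents and at most $14$ $p$-adjacent vertices per vertex. Suppose that we are given the precision matrix of a Gaussian distribution that is Markov and faithful to $G^\star$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm constructs a graph Markov equivalent to $G^\star$. Under SH, no algorithm does so in time $O(2^{n^{1-\eps}})$ for any $\eps>0$.
\end{theorem}
The proof is in Appendix~\ref{app:sparse}.

\begin{remark}
Both the exponent and the number two are optimal. Every arrow joins a $p$-adjacent pair, so with bounded degrees there are only $2^{O(n)}$ graphs to try. If every vertex has at most one parent, there are no colliders, and $d$-separation is separation in the skeleton. Each component of the skeleton then has at most one cycle. Orienting that cycle cyclically, and the other edges away from it or from a root, gives an equivalent graph.
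\end{remark}

Any two Markov equivalent DAGs are connected by covered arrow reversals~\cite{Chi95}, each of which changes one set in the collection of families. The cycle reversals of~\cite{Gha,JES} only reassign families to other vertices and leave that collection unchanged. Searching through graphs was suggested in~\cite{SR}, so one may ask whether moves of this kind connect every class of cyclic graphs. They do not, even if a move may change all but one of the families.

\begin{proposition}\label{prop:torus}
For every $k\ge4$ there is a Markov equivalence class on $n=k^2$ vertices that splits into two nonempty parts, such that no graph in one part has a family in common with a graph in the other. Every graph in the class has two parents per vertex.
\end{proposition}
\begin{proof}
On $(\mathbb Z/k\mathbb Z)^2$, let $G^+$ give $v$ the parents $v+e_1$ and $v+e_2$, and let $G^-$ give it the parents $v-e_1$ and $v-e_2$. Both graphs are strongly connected, and both have the triangular lattice on the torus as their moral graph. They are Markov equivalent by Lemma~\ref{lem:moral}.

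For $k\ge4$ this lattice has $3n$ edges and no clique of size four. Its triangles are the families of $G^+$ and those of $G^-$, and each edge lies in one triangle of each kind. So the $n$ families of any equivalent graph are triangles that partition the edges, and of two triangles sharing an edge exactly one is used. Any two triangles are linked by a chain of triangles in which consecutive ones share an edge. Hence the families are either those of $G^+$ or those of $G^-$.
\end{proof}

\section{Discussion}\label{sec:discussion}

For directed graphs with cycles, describing a Markov equivalence class and exhibiting one of its members are problems of very different difficulty. The second is NP-hard already for sparse graphs. In general its running time has exponent two exactly when SH holds, and knowing the Gaussian distribution itself does not help. Methods that are both efficient and provably correct must therefore return a description of the class, as in~\cite{Ric96,CM}, or make assumptions beyond faithfulness and bounded degree.

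Our results concern the worst case, so they are consistent with the good performance on small random graphs reported in~\cite{SR}. They do not decide Conjecture~4.9 of that paper as stated, since it places no bound on the number of restarts. They are also specific to $d$-separation, because a strongly connected graph has no $\sigma$-separations~\cite{FM}.

In Theorem~\ref{thm:sparse} the distribution is Markov and faithful to $G^\star$, but we do not claim that it comes from a linear model on $G^\star$. It remains open whether linear Gaussian models with bounded degree and generic coefficients can be learned in polynomial time. It would also be useful to know the average-case complexity of the problem for random directed graphs.

\appendix
\section{Proofs for Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Proposition~\ref{prop:layout}]
We use the following theorem of Bene\v{s}~\cite{Benes}. Let $L=2r-1$ and $(k_1,\dots,k_L)=(1,2,\dots,r,\dots,2,1)$. Every permutation of $\{0,1\}^r$ can be written, in time polynomial in $2^r$, as a composition $\gamma_L\circ\dots\circ\gamma_1$ of permutations such that $\gamma_\ell$ changes at most the coordinate $k_\ell$ of its argument.

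Let $b\ge2$ be least with $2^{2b}\ge4m$, and put $r=2b$. Identify integers with their $r$-bit expansions, and write $z=(z',z'')$ for the two halves of $z\in\{0,1\}^r$. Number the clauses and the variables of $\varphi$ from zero; there are at most $m$ of each. Give the occurrences in clause $i$ distinct \emph{sources} in $\{4i,4i+1,4i+2\}$. Give the occurrences of variable $k$ distinct \emph{targets} in $\{4k,4k+1,4k+2\}$. Extend the map from sources to targets to a permutation, and factor it as above. Each occurrence $o$ then follows a path $z_{o,0},\dots,z_{o,L}$ from its source to its target, where $z_{o,\ell}=\gamma_\ell(z_{o,\ell-1})$.

Let $I_0=I_{L+1}=\{b-1,b\}$. For $1\le\ell\le L$, let $I_\ell$ consist of the element of $\{1,\dots,b\}$ congruent to $k_\ell$ modulo $b$. The vertex set of $P$ is $\{0,\dots,L+1\}\times\{0,1\}^b$. Distinct vertices $(\ell,y)$ and $(\tilde\ell,\tilde y)$ are adjacent if $|\ell-\tilde\ell|\le1$ and $y,\tilde y$ agree outside $I_{\max(\ell,\tilde\ell)}$. Then $P$ has maximum degree at most $12$ and $O(\sqrt m\log m)$ vertices.

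Write $[\ell,z]$ for the pair $((\ell,z'),(\ell,z''))$. Rename variable $k$ of $\varphi$ as $[L+1,4k]$, and introduce the variables $v_{o,\ell}=[\ell,z_{o,\ell}]$. They are distinct because the $\gamma_\ell$ are permutations. The clauses of $\psi$ are
\[
\bigvee_{o\in C}v_{o,0},\qquad \neg v_{o,\ell-1}\vee v_{o,\ell}\quad(1\le\ell\le L),\qquad \neg v_{o,L}\vee\lambda_o,
\]
where $C$ ranges over the clauses of $\varphi$, $o$ ranges over the occurrences, and $\lambda_o$ is the literal of $o$. This formula is linear and laid out on $P$. In a satisfying assignment of $\psi$, each $C$ has an occurrence with $v_{o,0}$ true, and the implications make $\lambda_o$ true. Conversely, a satisfying assignment of $\varphi$ extends by giving each $v_{o,\ell}$ the value of $\lambda_o$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:keys}]
Let $u,v$ occur in a clause $a$, and let $u',v'$ occur in a clause $b$. The choice of $\chi$ gives
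\begin{equation}\label{eq:local}
q(v)=q(v')\ \text{ and }\ \chi(q(u))=\chi(q(u'))\quad\Longrightarrow\quad q(u)=q(u'),
\end{equation}
since $q(u)$ and $q(u')$ are within distance two. The same holds with $p$ in place of $q$. In particular, the variables of one clause have distinct colors.

1. Suppose that $j_a$ and $j_b$ have the same type and share a slot. By~\eqref{eq:local}, variables of $a$ and $b$ with the same color have the same $q$, and hence the same slot. So $j_a=j_b$. Symmetrically, a key is determined by its type and any one of its values of $\rho$. There are $O(1)$ types and at most $145|P|$ values of each of $\rho$ and $\tau$, which gives the counts. For each signed color of a clause, the key supplies $p$ and the selector supplies $q$, so together they determine the clause.

2. A clash between keys of the same type would put one color into that type with both signs. This is impossible, because the variables of a clause have distinct colors.

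3. Take $u$ in $a$ and $u'$ in $b$ with $\rho(u)=\rho(u')$ and opposite signs. Then $p(u)=p(u')$, and~\eqref{eq:local} gives $q(u)=q(u')$. So $u=u'$ and $a\ne b$. The version of~\eqref{eq:local} for $p$, with the roles of $u$ and $v$ exchanged, gives $p(v)=p(v')$. So $v=v'$. By linearity, $u=v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
1. For each clause $a$, choose $t$ with $x_a,j_a\in C_t$. Since $j_a$ is adjacent to $\alpha_t$, it uses $t$. Select the literal of $a$ whose variable has slot $t$. Suppose that two clauses $a,b$ select opposite literals of a variable $v$. Then $x_a$ and $x_b$ clash, so they are distinct and nonadjacent by Lemma~\ref{lem:keys}(2) and the definition of $H_0$. But both lie in $C_{\tau(v)}$, a contradiction. So all selected literals can be made true.

2. Two keys $x_a,x_b$ with $\tau(v_a)=\tau(v_b)=t$ do not clash. Otherwise, by Lemma~\ref{lem:keys}(3), the chosen literals would be opposite and both true. Next consider such a key $x_a$ and a selector $j$ that uses $t$. If their types differ, they are adjacent. If their types agree, then $j=j_a$ by Lemma~\ref{lem:keys}(1), and they form a hard edge. All remaining pairs in $Q_t$ are adjacent by definition. So $Q_t$ is a clique.

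The edge $\{\alpha_t,\beta_t\}$ lies only in $Q_t$, and $\{x_a,j_a\}$ lies in $Q_{\tau(v_a)}$. Suppose that $\{x_a,j_a\}\subseteq Q_t$. Then $x_a=x_b$ for a clause $b$ with $\tau(v_b)=t$. For any such $b$, the selectors $j_a$ and $j_b$ have the same type and both use $t$. Hence $j_a=j_b$ and $a=b$. This shows both that $t=\tau(v_a)$ and that the stated map is injective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Let $W$ be the set of hubs. We associate one edge with each vertex:
\begin{itemize}
\item $\{i-k,i\}$ with a vertex $i$ of a ring of length $4k$;
\item $\{u,\pi_s\}$ with the hub $w_s$, where $s=(u,U')$;
\item $\{\alpha_t,\beta_t\}$ with the hub $w_t$.
\end{itemize}
We show that these $n$ edges form an anchor system.

The interval $U^+$ has only $k$ vertices, so one end of $\{i-k,i\}$ lies outside it. That end has no neighbors in other rings. Since the ring has length $4k$, a clique containing $\{i-k,i\}$ lies in $\{i-k,\dots,i\}\cup W$. It contains no cross edge and no other pair at cyclic distance $k$.

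The only neighbor of $\pi_s$ outside its ring and $W$ is $u$. So a clique containing $\{u,\pi_s\}$ lies in $Q_s\cup W$. It contains no hard edge and no other edge of the second kind.

Finally, $\alpha_t$ is not adjacent to $\beta_{t'}$ for $t\ne t'$, so no clique contains two edges of the third kind.

In a cover by $n$ cliques, each clique therefore contains exactly one anchor, and only the cliques with anchors $\{\alpha_t,\beta_t\}$ contain hard edges. Intersect these cliques with $V(H_0)$ and apply Proposition~\ref{prop:core}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Every family of $G^\star$ is a clique of $H$. We write each edge of $H$ as $e=\{u,v\}$ and assign to it an \emph{owner} $h$ and an arrow $v\to h$, with $u\in\fa_{G^\star}(h)$, according to the table below. The last column defines a weight $\wt(h,v)$ of that arrow, which is used in the next proof.
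\begin{center}
\begin{tabular}{l|c|c|c|c}
edge $e$ & owner $h$ & $u$ & $v$ & $\wt(h,v)$\\\hline
$\{i-d,i\}$ in a ring, $1\le d\le k$ & $i$ & $h$ & $i-d$ & 2\\
two hubs & the later hub & $h$ & the earlier hub & 2\\
hub $w$, ring vertex $i$ not a leader of $w$ & $i$ & $h$ & $w$ & 2\\
hub $w_s$ and its leader & $w_s$ & $h$ & the leader & 2\\
hub $w_t$ and a leader & $w_t$ & $h$ & the leader & 3\\\hline
cross edge in $Q_s$ & $w_s$ & the leader & the other end & 3\\
$\{\alpha_t,\beta_t\}$ & $w_t$ & $\alpha_t$ & $\beta_t$ & 3\\
$\{x_a,j_a\}$ & $w_{\tau(v_a)}$ & $j_a$ & $x_a$ & 3
\end{tabular}
\end{center}
Every edge appears once and lies in the family of its owner, so $\moral(G^\star)=H$. Every arrow also appears once; for arrows from keys to the hubs $w_t$, this is the injectivity in Proposition~\ref{prop:core}(2). So $G^\star$ has $|E(H)|$ arrows.

Each ring is strongly connected. Each ring contains a parent of a hub, because every cell meets some $Q_t$. Each hub has a parent in some ring. Each hub also has a child in every ring, namely any vertex outside $U^+$. Hence $G^\star$ is strongly connected.
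\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
We use the table above and put $\wt(h,h)=0$. Call the arrows in its first five rows \emph{direct}, and the others \emph{indirect}. In the last three rows, $u$ is a leader of $h$, so $u\to h$ is direct. In every row,
\[
\omega(e)=\wt(h,u)+\wt(h,v).
\]
We claim that if $h'\ne h$ and the family of $h'$ contains $e$, then
\begin{equation}\label{eq:dominance}
\wt(h',u)+\wt(h',v)\ge\omega(e)+1.
\end{equation}
In the first five rows, $\omega(e)\le3$. If $h'\notin e$, the left side is at least $4$. If $h'\in e$, then $u$ and $v$ form a cycle of length two. This happens only in the third row, with $h'=w$ and $i$ a parent of $w$. The left side is then $3$, and $\omega(e)=2$. In the sixth row, $e$ is a cross edge that lies in no other $Q_{s'}$. So $h'=w_t$ for a slot $t$, the left side is $6$, and $\omega(e)=5$. A hard edge lies in no family other than that of its owner. This proves~\eqref{eq:dominance}.

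Fix $K\in\mathcal K$. Let $\mathcal A$ be the compact convex set of matrices $A$ whose $h$th row is zero outside $\fa_{G^\star}(h)$ and which satisfy $A_{hh}\in[\frac12,2]$ and
\[
-A_{hv}\,\delta^{-\wt(h,v)}\in[\tfrac14,6]\ \text{ for direct arrows},\qquad
A_{hv}\,\delta^{-\wt(h,v)}\in[\tfrac1{12},12]\ \text{ for indirect arrows}.
\]
For $A\in\mathcal A$, define $A'$ with the same zero pattern by
\[
A'_{hh}\coloneqq\Big(K_{hh}-\sum_{h'\ne h}A_{h'h}^2\Big)^{1/2},\qquad
A'_{hv}\coloneqq\frac{1}{A_{hu}}\Big(K_{uv}-\sum_{h'\ne h}A_{h'u}A_{h'v}\Big),
\]
where $e=\{u,v\}$ is the edge assigned to the arrow $v\to h$.

The sum in the first formula is at most $144n\delta^4\le\frac12$, so $A'_{hh}\in[\frac12,2]$. By~\eqref{eq:dominance}, the sum in the second formula has absolute value at most $144n\delta^{\omega(e)+1}\le\frac12\delta^{\omega(e)}$. The expression in parentheses therefore lies in $[-3\delta^{\omega(e)},-\frac12\delta^{\omega(e)}]$. For a direct arrow we divide it by $A_{hh}\in[\frac12,2]$. For an indirect arrow we divide it by $A_{hu}\in[-6\delta^{\wt(h,u)},-\frac14\delta^{\wt(h,u)}]$. In both cases $A'_{hv}$ lies in its prescribed interval.

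So $A\mapsto A'$ is a continuous map from $\mathcal A$ to itself. By Brouwer's theorem it has a fixed point $A$. At this point $A^TA$ agrees with $K$ on the diagonal and on the edges of $H$. Both matrices vanish elsewhere, since the families are cliques. Hence $A^TA=K$, and $A$ is invertible. The support of its $h$th row is exactly $\fa_{G^\star}(h)$, so $G^\star$ fits $K$. The coefficients $\Lambda_{hv}=-A_{hv}/A_{hh}$ have absolute value at most $24\delta^2<1/n$, so the model is stable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For a set $D$ of variables, let $N(D)$ be the graph on $D$ that joins $u$ and $v$ unless the list declares them independent given $D\setminus\{u,v\}$. The algorithm tries all ordered partitions $(C_1,\dots,C_k)$ of the variables, together with all sets $E_0$ of at most $2n$ arrows within the parts that make each part strongly connected. There are $2^{O(n\log n)}$ choices. For each choice it computes, for $i=1,\dots,k$:
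\begin{itemize}
\item the union $D_i$ of $C_i$ and those $D_j$, $j<i$, for which $N(C_1\cup\dots\cup C_i)$ has an edge between $C_j$ and $C_i$;
\item the graph $N_i=N(D_i)$;
\item the set $R_i$ of edges of $N_i$ that lie in no $N_j$ with $j<i$ and $C_j\subseteq D_i$.
\end{itemize}
It then looks for sets $F_v$, $v\in C_i$, such that
\begin{enumerate}
\item[(a)] each $F_v$ is a clique of $N_i$;
\item[(b)] $F_v$ contains $v$ and the parents of $v$ in $E_0$;
\item[(c)] each edge of $R_i$ lies in some $F_v$.
\end{enumerate}
If it finds such sets for all $i$, it forms the graph $G$ with families $F_v$. It compares the $d$-separations of $G$ with the list in time $2^{O(n)}$, and returns $G$ if they agree.

\emph{Correctness.} Suppose that the list comes from $G^\star$. One of the choices consists of the strongly connected components of $G^\star$ in a topological order, together with the arrows of an in-tree and an out-tree of each component. For this choice $C_1\cup\dots\cup C_i$ is ancestral. In its moral graph, the neighbors of $C_i$ outside $C_i$ are exactly the outside parents of $C_i$. By Lemma~\ref{lem:moral} and induction, $D_i=\an_{G^\star}(C_i)$ and $N_i=\moral(G^\star[D_i])$. Thus the families of $G^\star$ satisfy (a)--(c).

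Now let $G$ come from any solution. By (b), each $C_i$ is strongly connected in $G$. By (a) and (b), every outside parent of $C_i$ in $G$ is one in $G^\star$. The converse follows from (c), because all edges of $N_i$ that meet $C_i$ are in $R_i$. So $G$ and $G^\star$ have the same ancestral sets. By (a), (c) and induction on $i$, we have $\moral(G[D_i])=N_i$. Every ancestral set is a union of sets $D_i$, and in both graphs its moral graph is the union of the corresponding $N_i$. By the moralization criterion, $G$ and $G^\star$ are Markov equivalent.

\emph{The calls to 3-SAT.} Use one Boolean variable $F_{vu}$ for each statement $u\in F_v$. Conditions (a) and (b) are clauses with at most two literals on these variables. For (c), add $\lceil\log_2n\rceil$ variables for each $e\in R_i$, naming a vertex $v(e)\in C_i$. We must check that $F_{v(e)u}=1$ for both ends $u$ of each $e$.

These are $O(n^2)$ lookups in a table with at most $n^2$ entries, and we check them by the standard sorting method. Sort the table entries and the queries together by address, with each entry placed before its queries. Then make one pass, comparing each query with the last entry seen. With Batcher's sorting network~\cite{Batcher}, this is a circuit with $O(n^2\log^3n)$ gates. One new variable per gate turns it into a 3-CNF formula. A solution is found with polynomially many satisfiability calls, by fixing the variables one at a time.
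\end{proof}

\section{Proofs for Section~\ref{sec:sparse}}\label{app:sparse}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\varphi$ be a normal formula with $m$ clauses. We construct a graph $H$ with $n=O(m)$ vertices in three steps.

\emph{Ports and links.} For each variable $x$, take vertices $a_x,b_x,y_x,z_x$ and all edges among them except $\{y_x,z_x\}$. Give the two positive occurrences of $x$ the \emph{ports} $(a_x,y_x)$ and $(b_x,y_x)$, and give the negative occurrence the port $(z_x,b_x)$. For each clause $C$, take a vertex $u_C$. For an occurrence in $C$ with port $(p,r)$, add its \emph{link} $\{p,u_C\}$. The ports, viewed as edges, and the links are the \emph{required} edges.

\emph{Switches.} A switch has a center, a pivot and a set of options. We use the following switches.
\begin{itemize}
\item For each variable $x$, one switch with center $a_x$, pivot $b_x$ and options $y_x,z_x$.
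\item For each occurrence in a clause $C$ with port $(p,r)$, one switch with a new center, pivot $p$ and options $r,u_C$.
\item For each clause $C$, exactly $|C|-1$ switches with new centers and pivot $u_C$. The options of each are the other ends of the links at $u_C$.
\end{itemize}
Join each new center to its pivot and its options. For every edge between a center and one of its options, except the edges $\{a_x,y_x\}$, add a new vertex adjacent to both ends, called an \emph{apex}.

\emph{Backbone.} Let $U$ be the set of vertices so far. Add one cycle that visits four new vertices $v^1,v^2,v^3,v^4$ for each $v\in U$ in turn. Join $v$ to $v^1$ and $v^2$. If $v$ is neither a center nor an apex, join it to $v^4$ as well.

Counting the edges at each kind of vertex shows that all degrees are at most $14$, the largest being those of $b_x$ and $u_C$. We associate one edge with each vertex.
\begin{center}
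\begin{tabular}{l|l|l}
vertex & edge & common neighbors of the two ends\\\hline
center & to its pivot & the options of the switch\\
apex & to the center end of its edge & the option end of that edge\\
other $v\in U$ & $\{v,v^4\}$ & none\\
$v^2$ & $\{v^1,v^2\}$ & $v$\\
$v^1$, $v^3$ or $v^4$ & to its predecessor on the cycle & none
\end{tabular}
\end{center}
Here we use that the three occurrences of a variable lie in distinct clauses. Together with the fact that a clause has distinct variables, this also shows that the options of a switch are pairwise nonadjacent. A clique containing one of the listed edges is thus that edge or one of the triangles described by the table. None of these triangles contains a second listed edge, so the listed edges form an anchor system.

Among these cliques, only the triangles formed by a center, its pivot and one option contain required edges. The switch of a variable covers either both positive ports or the negative port. The switch of an occurrence covers either its port or its link. A switch of a clause covers one link of that clause.

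Suppose that $n$ cliques cover $H$. Each switch then contributes at most one triangle. Set $x$ to true exactly when its switch uses $y_x$. A clause $C$ has $|C|$ links and $|C|-1$ switches, so some link is covered by the switch of its own occurrence. The port of that occurrence must be covered by the switch of its variable, which makes the literal true. So the cover yields a satisfying assignment.

Conversely, take a satisfying assignment and one true occurrence in each clause. Let the switch of $x$ choose $y_x$ if $x$ is true and $z_x$ otherwise. Let the switch of each selected occurrence cover its link, and let the switches of the other occurrences cover their ports. Let the switches of each clause cover its remaining links. Then all required edges are covered.

Define $G^\star$ as follows. The parents of a center are its pivot and its chosen option. The parents of an apex are the two ends of its edge. Any other $v\in U$ has the single parent $v^4$. Each backbone vertex has its predecessor as a parent, and $v^2$ also has the parent $v$. The families are cliques of $H$ and cover all its edges, so $\moral(G^\star)=H$.

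The backbone is a directed cycle, and every $v\in U$ has a child on it. Every $v\in U$ can also be reached from it. Indeed, an apex has a center as a parent, a center has its pivot as a parent, and the only pivots that are centers are the $a_x$, whose own pivots $b_x$ have a parent on the backbone. So $G^\star$ is strongly connected. By Lemma~\ref{lem:moral}, it satisfies the promises of the theorem.

Let $K$ have diagonal entries $1$, entries $-1/15$ on the edges of $H$, and zeros elsewhere. If $\varphi$ is satisfiable, then $\mathcal N(0,K^{-1})$ is Markov and faithful to $G^\star$ by Lemmas~\ref{lem:moral} and~\ref{lem:faithful}. The families of any graph equivalent to $G^\star$ are $n$ cliques covering $H$, so they yield a satisfying assignment. Since $n=O(m)$, both claims follow as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
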